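\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{Symmetry breaking and stability for the ground states of the NLS
with a $\delta'$ interaction: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Adami and Noja proved that the ground state of the one-dimensional focusing
NLS with an attractive $\delta'$ interaction is odd up to a critical frequency
$\om^*$, and splits into two asymmetric states beyond it. We give a short proof
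of this theorem for every power of the nonlinearity. Completing a square bounds
the action from below by an explicit function of two real variables. Existence
and identification of the ground states then follow together, with no
minimizing sequences and no classification of the stationary states.

\noindent
We also reprove their stability and instability results, without counting
eigenvalues and without the Grillakis--Shatah--Strauss theorems. As a
by-product, we find that for some powers the asymmetric branch changes
stability at least twice.
\end{abstract}

\section{Introduction}

We study the standing waves $e^{i\om t}\phi(x)$ of the equation
\begin{equation}\label{nls}
i\partial_t\psi=H_\gamma\psi-\lambda|\psi|^{2\mu}\psi,
\qquad \gamma,\lambda,\mu>0 .
\end{equation}
Here $H_\gamma$ is the attractive $\delta'$ interaction. It acts as $-d^2/dx^2$
on the functions of $H^2(\R\setminus\{0\})$ that satisfy
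\begin{equation}\label{bc}
\psi'(0+)=\psi'(0-),\qquad \psi(0+)-\psi(0-)=-\gamma\psi'(0+).
\end{equation}
By a ground state we mean a minimizer of the action on the Nehari manifold.
Two frequencies govern the problem:
\[
\om_0=\frac4{\gamma^2},\qquad \om^*=\frac{\mu+1}{\mu}\,\om_0 .
\]
The main theorem of Adami and Noja \cite[Theorems 4.1 and 5.3]{AN} states that
ground states exist for all $\om>\om_0$, and lists them. Up to a phase, there
is one odd ground state if $\om\le\om^*$, and there are two asymmetric ones if
$\om>\om^*$. They go on to study the stability of these states and to show that
the odd branch is unstable beyond $\om^*$
\cite[Propositions 6.5, 6.9 and Theorem 6.11]{AN}.

Their proof obtains a minimizer from the Brezis--Lieb lemma, solves the
Euler--Lagrange equation, counts the solutions of a transcendental system, and
compares the actions of the resulting candidates. For stability they compute
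the kernel and the Morse index of the linearized operators and apply
\cite{GSS1,GSS2}, with \cite{CP} for a degenerate case.

Later work has built on this scheme. Adami, Noja and Visciglia \cite{ANV} treat
minimization at fixed mass for $\mu<2$ by concentration-compactness. Ardila
\cite{Ar} adapts the method of \cite{AN} to the logarithmic nonlinearity.
Angulo Pava and Goloshchapova \cite{AG} simplify the computation of the Morse
index by extension theory, within the framework of \cite{GSS1,GSS2}.
Goloshchapova and Ohta \cite{GO} use the variational characterization of
\cite{AN} to prove instability by blow-up.

Our proof of the main theorem (Theorem \ref{main} below) rests on two
observations. First, the action of a function of small enough amplitude is at
least $\Phi(a,b)$, where $a$ and $b$ are the suprema of its modulus on the two
half-lines and $\Phi$ is explicit. Equality holds only for a pair of soliton
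tails. Second, the minimax problem for $\Phi$ can be solved by hand if $a/b$ is
taken as a coordinate. The asymmetric branch is then given in closed form.

For the dynamics we prove two criteria directly. Stability follows from strict
convexity of the least action and Fatou's lemma. Instability follows from one
negative direction of the energy at fixed mass, through a differential
inequality. Since no nondegeneracy is needed, we also obtain stability at
$\om=\om^*$ for all $\mu$ up to the threshold $\mu^\star$ of \cite{AN}; for
$\mu<2$ this is contained in \cite{ANV}. Finally, the explicit branch answers a
question raised at the end of \cite{AN}: stability can change more than once
after the bifurcation (Remark \ref{twice}).

The tools are classical. Completing the square goes back to Sz.-Nagy \cite{Na}
and Bogomolny \cite{Bo}. Formulas like those of Lemma \ref{curve} occur in
\cite{ANV} for the dipole interaction, where the ratio $a/b$ is prescribed.
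Proposition \ref{stab} is a version of Shatah's criterion \cite{Sh}.
Proposition \ref{instab} carries over to the nonlinear flow the logarithmic
convexity argument for the linear energy principle (see \cite{LMP}), with the
weight $L_2^{-1}$ of Vakhitov and Kolokolov \cite{VK}; for the usual route
through a growing mode see \cite{GeO}. Identity \eqref{gsr} and the test
function in Theorem \ref{pitch} come from \cite{AN}, and are verified here. The
only result we import is the standard local Cauchy theory, which plays no role
in Theorem \ref{main}.

Section 2 sets up the problem. Section 3 proves the main theorem. Section 4
contains the two criteria, the study of the mass along the branch, and the
results on stability.

\subsection{Notation}

The energy space is $Q=H^1(\R^-)\oplus H^1(\R^+)\subset L^\infty(\R)$, with
$\|\psi\|_Q^2=\|\psi\|^2+\|\psi'\|^2$. Derivatives in $x$ are taken on each
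half-line, and $[\psi]=\psi(0+)-\psi(0-)$. We write $\|\cdot\|$ and
$(\cdot,\cdot)$ for the norm and product of $L^2$, $\|\cdot\|_p$ for the norm of
$L^p$, and $\langle\cdot,\cdot\rangle$ for the duality between $Q^*$ and $Q$.
We set
\[
\kappa=\gamma\sqrt\om,\qquad \kappa^*=\gamma\sqrt{\om^*},\qquad
A_\om=\Big(\frac{(\mu+1)\om}{\lambda}\Big)^{\frac1{2\mu}},\qquad h(x)=x\coth x .
\]
The function $h$ is even and $h''(x)=2(h(x)-1)/\sinh^2x>0$ for $x\neq0$. So $h$
is convex, and strictly increasing on $(0,\infty)$.

\section{Preliminaries}

\subsection{The variational problem}

Energy, mass and action are
\[
E(\psi)=\frac12\|\psi'\|^2-\frac{|[\psi]|^2}{2\gamma}
-\frac{\lambda}{2\mu+2}\|\psi\|_{2\mu+2}^{2\mu+2},\qquad
M(\psi)=\|\psi\|^2,\qquad S_\om=E+\frac\om2M .
\]
Put $I_\om(\psi)=\frac{d}{d\rho}S_\om(\rho\psi)|_{\rho=1}$. The Nehari manifold
$\{\psi\ne0:\ I_\om(\psi)=0\}$ contains the stationary states, that is, the
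nonzero solutions of $H_\gamma\phi+\om\phi=\lambda|\phi|^{2\mu}\phi$. We denote
by $d(\om)$ the infimum of $S_\om$ on this manifold. For $\psi$ on the manifold
and $\rho>0$,
\begin{equation}\label{ray}
S_\om(\rho\psi)=\lambda\|\psi\|_{2\mu+2}^{2\mu+2}
\Big(\frac{\rho^2}2-\frac{\rho^{2\mu+2}}{2\mu+2}\Big)\le S_\om(\psi),
\quad\text{with equality only if }\rho=1 .
\end{equation}

\subsection{Rescaling and soliton tails}

For $\om>0$, the substitution $\psi(x)=A_\om u(\sqrt\om\,x)$ gives
$S_\om(\psi)=A_\om^2\sqrt\om\,\cS(u)$, where
\[
\cS(u)=\frac12\int_\R\big(|u'|^2+|u|^2-|u|^{2\mu+2}\big)\,dx-\frac{|[u]|^2}{2\kappa}.
\]
For $a,b\in[0,1]$ define
\[
\tau(a)=\sqrt{1-a^{2\mu}},\qquad g(a)=a\tau(a),\qquad G(a)=\int_0^ag,
\]
\[
\Phi(a,b)=G(a)+G(b)-\frac{(a+b)^2}{2\kappa}.
\]
For $0<b<1$, the solution of $u'=-\tau(|u|)u$, $u(0)=b$, on $x\ge0$ is the
soliton tail
\[
u_b(x)=\sech^{1/\mu}\big(\mu x+\artanh\tau(b)\big).
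\]
It satisfies $u_b''=u_b-(\mu+1)u_b^{2\mu+1}$, the Euler--Lagrange equation of
$\cS$ away from the origin. Let $u_{a,b}(x)$ equal $-u_a(-x)$ for $x<0$ and
$u_b(x)$ for $x>0$. In the original variables $u_{a,b}$ becomes
$\psi_\om^{\tau(a),\tau(b)}$, where
\begin{equation}\label{profile}
\psi_\om^{t_-,t_+}(x)=\pm A_\om\sech^{1/\mu}\big(\mu\sqrt\om\,|x|+\artanh t_\pm\big),
\qquad \pm x>0 .
\end{equation}
The one-sided derivatives of $u_{a,b}$ at the origin are $-g(a)$ and $-g(b)$,
and its jump is $a+b$. By \eqref{bc}, it is therefore stationary exactly when
\begin{equation}\label{crit}
g(a)=g(b)=\frac{a+b}\kappa,\qquad\text{that is,}\qquad\nabla\Phi(a,b)=0 .
\end{equation}
In particular, the odd function $\psi_\om^{2/\kappa,2/\kappa}$ is stationary for
every $\om>\om_0$.

\subsection{The Cauchy problem}\label{cauchy}

For each datum in $Q$, equation \eqref{nls} has a unique maximal solution in
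$C([0,T),Q)\cap C^1([0,T),Q^*)$. It conserves $E$ and $M$, and $T=\infty$ if it
stays bounded in $Q$. This is the general result \cite[Theorem 3.7.1]{Ca}. It
applies because $H_\gamma$ is self-adjoint and bounded below with form domain
$Q$, and the nonlinearity is Lipschitz in the $L^2$ norm on bounded subsets of
$Q$. See also \cite[Section 3]{AN}.

A stationary state $\phi$ is \emph{stable} if, for every $\ve>0$, all solutions
starting close enough to $\phi$ remain for all $t\ge0$ within $Q$-distance $\ve$
of the orbit $\{e^{i\theta}\phi:\theta\in\R\}$. Otherwise it is \emph{unstable}.

\section{Existence and identification of the ground states: bifurcation}

For $s>0$ let
\begin{equation}\label{K}
K(s)=2\cosh\frac s2\,\sqrt{\frac{\sinh((\mu+1)s)}{\sinh(\mu s)}}\,.
\end{equation}
Its logarithmic derivative is
\begin{equation}\label{k}
k(s)=\frac12\tanh\frac s2+\frac{h((\mu+1)s)-h(\mu s)}{2s}>0 .
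\end{equation}
Hence $K$ increases strictly from $K(0+)=\kappa^*$ to $+\infty$.

\begin{theorem}\label{main}
Let $\mu>0$ and $\om>\om_0$. Then ground states exist, and they are the
following.
\begin{enumerate}
\item If $\om\le\om^*$, they are the odd functions
$e^{i\theta}\psi_\om^{2/\kappa,2/\kappa}$, $\theta\in\R$.
\item If $\om>\om^*$, they are the functions $e^{i\theta}\psi_\om^{t_1,t_2}$ and
$e^{i\theta}\psi_\om^{t_2,t_1}$, $\theta\in\R$, where $(t_1,t_2)$ is the only
solution of
\begin{equation}\label{system}
t_1^{2\mu}-t_1^{2\mu+2}=t_2^{2\mu}-t_2^{2\mu+2},\qquad
t_1^{-1}+t_2^{-1}=\kappa,\qquad 0<t_1<t_2<1 .
\end{equation}
Explicitly, $t_1=(1+e^{-s})/\kappa$ and $t_2=(1+e^{s})/\kappa$, with $K(s)=\kappa$.
\end{enumerate}
\end{theorem}

The proof uses three lemmas. The first reduces the action to $\Phi$.

\begin{lemma}\label{square}
Let $u\in Q$, and suppose that $a=\sup_{x<0}|u|$ and $b=\sup_{x>0}|u|$ are at
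most $1$. Then $\cS(u)\ge\Phi(a,b)$. If $0<a,b<1$, equality holds if and only if
$u=e^{i\theta}u_{a,b}$ for some $\theta$.
\end{lemma}

\begin{proof}
Since $G(|u|)'=\tau(|u|)\,\mathrm{Re}(\bar uu')$, for every $x_0\ge0$ we have
\[
\frac12\int_{x_0}^\infty\big(|u'|^2+|u|^2-|u|^{2\mu+2}\big)
=G(|u(x_0)|)+\frac12\int_{x_0}^\infty\big|u'+\tau(|u|)u\big|^2 .
\]
The integrand on the left is nonnegative on all of $\R$. Choosing $x_0$ with
$|u(x_0)|=b$, we see that the right half-line contributes at least $G(b)$ to
$\cS(u)$. Likewise the left one contributes at least $G(a)$. As $|[u]|\le a+b$,
the inequality follows.

Equality requires $|[u]|=a+b$, so $u(0+)=e^{i\theta}b$ and
$u(0-)=-e^{i\theta}a$. We may then take $x_0=0$. Equality now amounts to
$u'=\mp\tau(|u|)u$ on $\R^\pm$, whose only solution with these boundary values is
$e^{i\theta}u_{a,b}$.
\end{proof}

\begin{lemma}\label{curve}
For $s>0$ and $r=e^{-s}$, define $0<a_s<b_s<1$ by
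\[
b_s^{2\mu}=\frac{1-r^2}{1-r^{2\mu+2}},\qquad a_s=rb_s .
\]
For $0<b\le1$, the difference $g(rb)-g(b)$ has the sign of $b-b_s$. Moreover,
\begin{equation}\label{gK}
g(a_s)=g(b_s)=\frac{a_s+b_s}{K(s)} .
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from
\[
g(rb)^2-g(b)^2=b^2\big((1-r^{2\mu+2})b^{2\mu}-(1-r^2)\big).
\]
For the second, note that $(a_s+b_s)/g(b_s)=(1+r)/\tau(b_s)$ and
\[
\tau(b_s)^2=\frac{r^2(1-r^{2\mu})}{1-r^{2\mu+2}}
=\frac{r\sinh(\mu s)}{\sinh((\mu+1)s)} . \qedhere
\]
\end{proof}

Now fix $\om>\om_0$, so that $\kappa>2$. We single out a critical point
$(\bar a,\bar b)\in(0,1)^2$ of $\Phi$:
\begin{equation}\label{bar}
\begin{cases}
\bar a=\bar b\ \text{ with }\ \tau(\bar b)=2/\kappa, &\text{if }\kappa\le\kappa^*,\\
(\bar a,\bar b)=(a_s,b_s)\ \text{ with }\ K(s)=\kappa, &\text{if }\kappa>\kappa^*.
\end{cases}
\end{equation}

\begin{lemma}\label{minimax}
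For each $r\in[0,1]$, the maximum
\[
m(r)=\max_{0\le b\le1}\Phi(rb,b)
\]
is attained at a single point $B(r)\in(0,1]$. The function $m$ attains its
minimum only at $\bar r=\bar a/\bar b$, and $B(\bar r)=\bar b$.
\end{lemma}

\begin{proof}
Write $\Phi_a,\Phi_b$ for the partial derivatives of $\Phi$. We have
\[
\frac{d}{db}\Phi(rb,b)=r\Phi_a+\Phi_b
=b\Big(r^2\tau(rb)+\tau(b)-\frac{(1+r)^2}{\kappa}\Big).
\]
The last factor is strictly decreasing in $b$, and it is positive at $b=0$
because $\kappa>2$. So the maximizer $B(r)$ is unique and positive, and
$B(\bar r)=\bar b$. Uniqueness makes $B$ continuous. The increment $m(r')-m(r)$
lies between the values of $\Phi(r'b,b)-\Phi(rb,b)$ at $b=B(r)$ and at
$b=B(r')$. Hence $m$ is differentiable, with
\[
m'(r)=B(r)\,\Phi_a\big(rB(r),B(r)\big).
\]

Let $r=e^{-s}\in(0,1)$. By \eqref{gK}, at $(a_s,b_s)$ both $\Phi_a$ and $\Phi_b$
have the sign of $\kappa-K(s)$. By Lemma \ref{curve} again,
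$\Phi_a-\Phi_b=g(rb)-g(b)$ has the sign of $b-b_s$ along the ray.
\begin{itemize}
\item If $K(s)<\kappa$, then $B(r)>b_s$. At the maximizer we have
$\Phi_a>\Phi_b$ and $r\Phi_a+\Phi_b\ge0$. Thus $m'(r)>0$.
\item If $K(s)>\kappa$, then $B(r)<b_s<1$. At the maximizer we have
$\Phi_a<\Phi_b$ and $r\Phi_a+\Phi_b=0$. Thus $m'(r)<0$.
\end{itemize}
Since $K$ increases from $\kappa^*$, this says that $m'<0$ on $(0,\bar r)$ and
$m'>0$ on $(\bar r,1)$. The second interval is empty when $\kappa\le\kappa^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u$ belong to the Nehari manifold of $\cS$. Using the symmetry
$u(x)\mapsto-u(-x)$, we may assume that
\[
r=\frac{\sup_{x<0}|u|}{\sup_{x>0}|u|}\le1 .
\]
Choose $\rho>0$ with $\sup_{x>0}|\rho u|=B(r)$. By \eqref{ray} and Lemmas
\ref{square} and \ref{minimax},
\[
\cS(u)\ \ge\ \cS(\rho u)\ \ge\ m(r)\ \ge\ m(\bar r)\ =\ \Phi(\bar a,\bar b)
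\ =\ \cS(u_{\bar a,\bar b}).
\]
The function $u_{\bar a,\bar b}$ is stationary by \eqref{crit}, so it lies on
the Nehari manifold and is a ground state. If $u$ is any ground state, all three
inequalities are equalities. The first gives $\rho=1$, the third gives
$r=\bar r$, and then the second gives $u=e^{i\theta}u_{\bar a,\bar b}$.

It remains to recognize \eqref{system}. Write $t_1=\tau(b)$ and $t_2=\tau(a)$
with $0<a<b<1$. Since $g^{2\mu}=\tau^{2\mu}-\tau^{2\mu+2}$, the system is
precisely \eqref{crit}. By Lemma \ref{curve} its only solution is $(a_s,b_s)$
with $K(s)=\kappa$. Finally, $t_1=g(b)/b=(1+e^{-s})/\kappa$ and
$t_2=g(a)/a=(1+e^s)/\kappa$.
\end{proof}

\begin{rem}
There is no ground state for $\om\le\om_0$. Indeed, the quadratic part of
$S_\om$ is then nonpositive at $\mathrm{sgn}(x)e^{-2|x|/\gamma}$, and positive at
some continuous function. Along the segment joining the two, it tends to zero
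through positive values while the functions stay away from $0$. The multiples of
these functions that lie on the Nehari manifold tend to $0$. So $d(\om)=0$, and
by \eqref{ray} this value is not attained.
\end{rem}

\section{Stability and instability of the ground states}

Let $\phi_\om=\psi_\om^{\tau(\bar a),\tau(\bar b)}$. Every ground state is
obtained from it by a symmetry of \eqref{nls}. By the explicit formulas, the map
$\om\mapsto\phi_\om\in Q$ is continuous on $(\om_0,\infty)$ and $C^1$ away from
$\om^*$. Differentiating $d(\om)=S_\om(\phi_\om)$ and using
$S_\om'(\phi_\om)=0$, we find that $d$ is $C^1$ on $(\om_0,\infty)$, with
\begin{equation}\label{dprime}
d'(\om)=\tfrac12M(\phi_\om).
\end{equation}

\subsection{A criterion for stability and one for instability}

\begin{prop}\label{stab}
If $d'$ is strictly increasing in a neighbourhood of $\om$, then $\phi_\om$ is
stable.
\end{prop}

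\begin{proof}
Suppose that $\phi=\phi_\om$ is unstable, and let $\ve>0$ be small. There are
solutions with data tending to $\phi$ that reach distance $\ve$ from its orbit.
Stopping them there and adjusting the phase, we obtain $\psi_j\in Q$ at distance
exactly $\ve$ from the orbit, with
\[
\|\psi_j-\phi\|_Q=\ve,\qquad E(\psi_j)\to E(\phi),\qquad M(\psi_j)\to M(\phi).
\]
Along a subsequence, $\psi_j\to\psi$ weakly in $Q$, hence pointwise and at
$0\pm$, and $\|\psi-\phi\|_Q\le\ve$. Define $\nu$ by $I_\nu(\psi)=0$. Then
$\nu=\om-I_\om(\psi)/M(\psi)=\om+O(\ve)$.

Since $\|\phi\|_\infty<A_\om$, for small $\ve$ there is $c\in(0,1)$ such that the
integrand in
\[
2S_\nu(\psi_j)-c\|\psi_j\|_Q^2=(1-c)\|\psi_j'\|^2
+\int\Big(\nu-c-\frac{\lambda|\psi_j|^{2\mu}}{\mu+1}\Big)|\psi_j|^2
-\frac{|[\psi_j]|^2}\gamma
\]
is nonnegative. By weak lower semicontinuity of the norm, Fatou's lemma and
\eqref{dprime},
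\[
S_\nu(\psi)+\frac c2\limsup_j\|\psi_j-\psi\|_Q^2\ \le\ S_\nu(\phi)
\ =\ d(\om)+(\nu-\om)d'(\om).
\]
But $S_\nu(\psi)\ge d(\nu)$, and $d$ is strictly convex near $\om$. Therefore
$\nu=\om$, $S_\om(\psi)=d(\om)$, and $\psi_j\to\psi$ strongly. Thus $\psi$ is a
ground state at distance $\ve$ from the orbit of $\phi$. This is impossible for
small $\ve$, since the ground states form at most two orbits.
\end{proof}

Now let $\phi$ be any stationary state of the form \eqref{profile}. Define
operators from $Q$ to $Q^*$ by
\[
L_1=H_\gamma+\om-(2\mu+1)\lambda|\phi|^{2\mu},\qquad
L_2=H_\gamma+\om-\lambda|\phi|^{2\mu}.
\]
We write $L_i[p]=\langle L_ip,p\rangle$, and $\phi^\perp$ for the space of real
functions in $Q$ that are $L^2$-orthogonal to $\phi$.

\begin{lemma}\label{L2}
There is $c>0$ such that $L_2[q]\ge c\|q\|_Q^2$ for all $q\in\phi^\perp$.
\end{lemma}

\begin{proof}
The quotient $\phi'/\phi$ is bounded. Integrate by parts on each half-line, using
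$L_2\phi=0$, $\phi'(0\pm)=-[\phi]/\gamma$ and $\phi(0-)<0<\phi(0+)$. For real
$q\in Q$ this gives
\begin{equation}\label{gsr}
L_2[q]=\int_\R\Big(q'-\frac{\phi'}\phi q\Big)^2dx
+\frac{|\phi(0+)\phi(0-)|}{\gamma}\,[q/\phi]^2 .
\end{equation}
So $L_2[q]>0$ unless $q$ is a multiple of $\phi$. The form differs from
$\|q'\|^2+\om\|q\|^2$ by a weakly continuous one. Hence a bounded sequence in
$\phi^\perp$ with $L_2[q_j]\to0$ tends to zero weakly, and then strongly.
\end{proof}

\begin{prop}\label{instab}
If $L_1[w]<0$ for some $w\in\phi^\perp$, then $\phi$ is unstable.
\end{prop}

\begin{proof}
Let $\alpha=\min\{1,2\mu\}$. The differential of $z\mapsto|z|^{2\mu}z$ is locally
$\alpha$-H\"older. So for $v=p+iq$, with $p,q$ real and $n=\|v\|_Q\le1$,
\begin{align}
S_\om'(\phi+v)&=L_1p+iL_2q+O(n^{1+\alpha}),\label{exp1}\\
2S_\om(\phi+v)-2S_\om(\phi)&=L_1[p]+L_2[q]+O(n^{2+\alpha}),\label{exp2}
\end{align}
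where the first remainder is measured in $L^2$. Fix $\eta>0$ with
$L_1[w]+\eta^2L_2[w]<0$. For small $\delta>0$, take the datum
\[
\psi(0)=c_\delta\phi+\delta(1+i\eta)w,
\]
with $c_\delta=1+O(\delta^2)$ chosen so that $M(\psi(0))=M(\phi)$. By
\eqref{exp2}, $S_\om(\psi(0))<S_\om(\phi)$. Assume that the solution stays within
distance $\ve$ of the orbit of $\phi$, so that it is global. We derive a
contradiction for $\ve$ below a threshold independent of $\delta$. All constants
depend only on $\phi$, $w$ and $\eta$.

\smallskip\noindent\emph{Step 1. The perturbation.}
Write $\psi=e^{i\theta}(\phi+v)$, with $\theta(t)=\arg(\phi,\psi(t))$ and
$\theta(0)=0$. Then $\theta$ is $C^1$, $q\in\phi^\perp$ and $n\le C\ve$. By the
conservation laws $v$ never vanishes, and
\begin{equation}\label{cons}
(p,\phi)=-\tfrac12\|v\|^2,\qquad L_1[p]+L_2[q]\le Cn^{2+\alpha}.
\end{equation}
With $\ell=\dot\theta-\om$, equation \eqref{nls} reads
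$i\dot v=S_\om'(\phi+v)+\ell(\phi+v)$. Pairing its real part with $\phi$ gives
$\ell=O(n)$. Hence, by \eqref{exp1}, with remainders in $L^2$,
\begin{equation}\label{pq}
\dot p=L_2q+O(n^{1+\alpha}),\qquad \dot q=-L_1p-\ell\phi+O(n^{1+\alpha}).
\end{equation}

\noindent\emph{Step 2. Two functionals.}
By Lemma \ref{L2} there is a bounded symmetric map $R$ from the real elements of
$Q^*$ to $\phi^\perp$, defined by
$\langle L_2Rf,\zeta\rangle=\langle f,\zeta\rangle$ for all $\zeta\in\phi^\perp$.
Set
\[
V=(p,Rp)=L_2[Rp],\qquad W=(p,q).
\]
The Cauchy--Schwarz inequality for $L_2$ gives
\begin{equation}\label{CS}
(p,\zeta)^2\le V\,L_2[\zeta]\qquad\text{for all }\zeta\in\phi^\perp .
\end{equation}
Take for $\zeta$ the $L^2$-projection of $p$ on $\phi^\perp$. With the first
relation in \eqref{cons}, we get $\|p\|^2\le Cn\sqrt V+Cn^4$. On the other hand,
$L_1[p]\ge\frac12\|p\|_Q^2-C\|p\|^2$. So the second relation in \eqref{cons} and
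Lemma \ref{L2} yield $n^2\le C\|p\|^2$ for small $\ve$. It follows that
\[
C^{-1}n^2\le V\le Cn^2 .
\]
From \eqref{pq}, \eqref{cons}, and \eqref{CS} with $\zeta=q$, we obtain
\begin{align*}
\dot V&=2W+O(n^{2+\alpha}),\\
\dot W&=L_2[q]-L_1[p]+O(n^{2+\alpha})\ \ge\ 2L_2[q]-Cn^{2+\alpha}
\ \ge\ \frac{2W^2}{V}-Cn^{2+\alpha}.
\end{align*}

\noindent\emph{Step 3. Growth.}
The quotient $z=W/V$ is bounded, and Step 2 gives
\[
\dot V/V=2z+O(V^{\alpha/2}),\qquad \dot z\ge-CV^{\alpha/2}.
\]
Since $R\phi=0$, its initial value is $z_0=\eta\|w\|^2/(w,Rw)>0$, which does not
depend on $\delta$. As long as $z\ge z_0/2$, we have $\dot V\ge z_0V/2$ for small
$\ve$, and therefore
\[
z(t)\ \ge\ z_0-C\int_0^tV^{\alpha/2}\ \ge\ z_0-\frac{4C}{\alpha z_0}V(t)^{\alpha/2}
\ \ge\ z_0-C'\ve^\alpha .
\]
If $C'\ve^\alpha<z_0/2$, the inequality $z>z_0/2$ thus persists for all times.
Then $V$ grows exponentially, which contradicts $V\le C\ve^2$.
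\end{proof}

\subsection{The sign of $d''$}

\begin{prop}\label{sign}
\begin{enumerate}
\item For every $\mu>0$, $d''>0$ on $(\om_0,\om^*)$.
\item If $\mu\le2$, then $d''>0$ on $(\om^*,\infty)$.
\item If $\mu>2$, then $d''(\om)<0$ for all large $\om$.
\item There is $\mu^\star\in(2,5/2)$ such that, for $\om>\om^*$ close to $\om^*$,
$d''(\om)>0$ if $\mu\le\mu^\star$, and $d''(\om)<0$ if $\mu>\mu^\star$.
\end{enumerate}
\end{prop}

\begin{proof}
We write $(a,b)$ for $(\bar a,\bar b)$. Taking the height of each tail as
integration variable,
\[
M(\phi_\om)=\frac{A_\om^2}{\sqrt\om}\,N=\mathrm{const}\cdot\kappa^{-\beta}N,\qquad
N=\int_0^a\frac{x\,dx}{\tau(x)}+\int_0^b\frac{x\,dx}{\tau(x)},\qquad
\beta=1-\frac2\mu .
\]
By \eqref{dprime}, $d''$ has the sign of
\[
D=X-\beta N,\qquad\text{where}\quad X=\kappa\,\frac{dN}{d\kappa}.
\]

\noindent\emph{1.} Here $a=b$ and $\tau(a)^2=4/\kappa^2>\mu/(\mu+1)$. Therefore
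\[
\kappa\frac{da}{d\kappa}=\frac{a\,\tau(a)^2}{\mu(1-\tau(a)^2)}>a .
\]
It follows that $X>2a^2/\tau(a)$. Since $N\le a^2/\tau(a)$ and $\beta<1$, we get
$D>0$.

\smallskip
For $\om>\om^*$ we use $s$ as the variable, so that $(a,b)=(a_s,b_s)$. By Lemma
\ref{curve},
\[
(ab)^\mu=\frac{\sinh s}{\sinh((\mu+1)s)},\qquad
a^3+b^3=2(ab)^{3/2}\cosh\frac{3s}2 .
\]
As $g(a)=g(b)$, we have $N'=(a^3+b^3)'/(3g(b))$. Thus, with $k$ as in \eqref{k},
\begin{equation}\label{X}
N'=YP,\qquad X=YP/k,
\end{equation}
where
\[
Y=\frac{a^3+b^3}{2g(b)}=\frac{K\,ab}2\,(2\cosh s-1),\qquad
P=\tanh\frac{3s}2-\frac{h((\mu+1)s)-h(s)}{\mu s}.
\]

\noindent\emph{2.} Since $h$ is convex, $P$ decreases with $\mu$. For $\mu=2$ we
have $(ab)^{-2}=2\cosh2s+1$, and
\[
P=\tanh\frac{3s}2-\frac{2\sinh2s}{2\cosh2s+1}
=\frac{\sinh(3s/2)-2\sinh(s/2)}{(2\cosh 2s+1)\cosh(3s/2)}>0 .
\]
So for $\mu\le2$ we have $X>0$ and $\beta\le0$, whence $D>0$.

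\smallskip\noindent\emph{3.} As $s\to\infty$, we have $Y=O(e^s)$, $P=O(e^{-2s})$
and $k\to1$, so $X\to0$. Meanwhile $b\to1$, so $N$ stays away from zero. Since
$\beta>0$, eventually $D<0$.

\smallskip\noindent\emph{4.} By item 2 we may assume $\mu\ge2$. The expansion
$h(x)=1+x^2/3-x^4/45+O(x^6)$ gives
\[
P=P_1s+P_3s^3+O(s^5),\quad k=k_1s+k_3s^3+O(s^5),\quad
Y=Y(0)\big(1+\tfrac78s^2+O(s^4)\big),
\]
with
\begin{align*}
P_1&=\frac{5-2\mu}6, & P_3&=-\frac98+\frac{(\mu+1)^4-1}{45\mu},\\
k_1&=\frac{4\mu+5}{12}, & k_3&=-\frac1{48}-\frac{(\mu+1)^4-\mu^4}{90}.
\end{align*}
At $s=0$ we have $a^{2\mu}=b^{2\mu}=1/(\mu+1)$ and $Y(0)=a^2/\tau(a)$.
Substituting $x=ay$ in $N$, we find
\[
\frac{D(0)}{2Y(0)}=\frac{5-2\mu}{4\mu+5}
-\Big(1-\frac2\mu\Big)\int_0^1y\Big(1+\frac{1-y^{2\mu}}\mu\Big)^{-1/2}dy .
\]
The quantity $(1-y^{2\mu})/\mu=2\int_y^1x^{2\mu-1}dx$ decreases with $\mu$. So the
right-hand side is strictly decreasing for $\mu\ge2$. It is positive at $2$ and
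negative at $5/2$. Calling its zero $\mu^\star$, we obtain the claim for
$\mu\ne\mu^\star$.

For $\mu=\mu^\star$ we have $D(0)=0$ and $X(0)>0$, and \eqref{X} gives
\[
D(s)=X(0)\Big(\frac78+\frac{P_3}{P_1}-\frac{k_3}{k_1}-\frac{\beta k_1}2\Big)s^2+O(s^4).
\]
For $2<\mu<5/2$ we have $P_1>0$, $\beta k_1<1/4$, and
\begin{align*}
P_3+\frac{17}{12}P_1&=(\mu-2)\Big(\frac{\mu^2+6\mu+18}{45}-\frac{17}{36}\Big)>0,\\
-k_3-\frac23k_1&=\frac1{48}+\frac{(\mu^2-4)(4\mu+6)}{90}>0 .
\end{align*}
Hence the factor in parentheses in $D(s)$ exceeds
$\frac78-\frac{17}{12}+\frac23-\frac18=0$, and $D>0$ for small $s>0$.
\end{proof}

\subsection{Exchange of stability. Pitchfork bifurcation}

\begin{theorem}\label{nature}
The ground states of frequency $\om$ are:
\begin{enumerate}
\item stable for $\om_0<\om<\om^*$, for every $\mu>0$;
\item stable for all $\om>\om_0$, if $\mu\le2$;
\item stable for $\om_0<\om<\om_1$, with some $\om_1>\om^*$, if $2<\mu\le\mu^\star$;
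\item unstable for $\om^*<\om<\om_1$, with some $\om_1>\om^*$, if $\mu>\mu^\star$;
\item unstable for all large $\om$, if $\mu>2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The function $d'$ is continuous, also at $\om^*$. So items 1--3 follow from
Propositions \ref{sign} and \ref{stab}.

In cases 4 and 5 we have $d''(\om)<0$. Let $\phi=\phi_\om$ and
$\chi=\partial_\om\phi_\om$. Differentiating the stationary equation and
\eqref{dprime} gives $L_1\chi=-\phi$ and $(\phi,\chi)=d''(\om)$. Then
$w=\phi-\|\phi\|^2\chi/d''(\om)$ belongs to $\phi^\perp$, and
\[
L_1[w]=-2\mu\lambda\|\phi\|_{2\mu+2}^{2\mu+2}+\frac{\|\phi\|^4}{d''(\om)}<0 .
\]
Proposition \ref{instab} concludes the proof.
\end{proof}

\begin{theorem}[Pitchfork bifurcation]\label{pitch}
For every $\mu>0$ and $\om>\om^*$, the odd stationary state
$\phi=\psi_\om^{2/\kappa,2/\kappa}$ is unstable.
\end{theorem}

\begin{proof}
The function $w=\phi'\in Q$ is even, so $w\in\phi^\perp$ and $[w]=0$. On each
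half-line it solves $-w''+\om w=(2\mu+1)\lambda|\phi|^{2\mu}w$. Integrating by
parts,
\[
L_1[w]=-2\phi'(0+)\phi''(0+).
\]
Now $\phi'(0+)<0$. Moreover $\lambda\phi(0+)^{2\mu}=(\mu+1)(\om-\om_0)$, so the
stationary equation gives $\phi''(0+)=\mu(\om^*-\om)\phi(0+)<0$. Thus $L_1[w]<0$,
and Proposition \ref{instab} applies.
\end{proof}

\begin{rem}
The number $\mu^\star$ is the one in \cite{AN}, since both are defined by
$d''(\om^*+0)=0$. Item 2(a) of \cite[Proposition 6.9]{AN} is printed for all
$\mu>2$. The abstract and Proposition 6.5 of that paper show that a restriction
by $\mu^\star$ is intended, and item 4 above shows that it is necessary.
\end{rem}

\begin{rem}\label{twice}
Fix $s_1>0$ such that $D(s_1)>0$ for $\mu=\mu^\star$. By continuity, $D(s_1)>0$
also for $\mu$ slightly larger than $\mu^\star$. For these powers the asymmetric
ground states are unstable just after the bifurcation, stable for
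$\gamma\sqrt\om$ near $K(s_1)$, and unstable again at large frequency. So their
stability changes at least twice.
\end{rem}

Two questions left open in \cite{AN} are not settled here: the exact number of
changes of stability for $\mu>2$, and the behaviour at $\om=\om^*$ for
$\mu>\mu^\star$.

\end{document}
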